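\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm,fullpage,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bX}{\bm{X}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bPhi}{\bar\Phi}

\begin{document}

\title{Short Proofs for Sparse Confidence Sets in Normal Mean Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the non-asymptotic minimax lower bound of Ning and Cheng for the non-coverage probability of sparse confidence sets under the model $\bX\sim N(\btheta,\sigma^2\mathbf I)$. The proof writes the coverage probability as a product over coordinates and controls the factors by one pointwise inequality. It needs no additional assumption and improves every term of the bound. For the problem of covering the support, we obtain the exact minimax value. The same inequality determines the minimax risk asymptotically, which Ning and Cheng had found up to a factor of two in two separate regions of the signal-to-noise ratio (SNR). Finally, we derive the guarantee for their adaptive procedure from Jensen's inequality, without peeling.
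\end{abstract}

\section{Introduction}

Suppose that $\bX=(X_1,\dots,X_d)$ is drawn from the normal mean model
$$
\bX\sim N(\btheta,\sigma^2\mathbf I),
$$
where $\sigma>0$ is known and, for integers $1\le s\le d$ and some $a>0$, the mean lies in
$$
\Theta^+=\Theta^+(s,a)=\{\btheta\in\mathbb R^d:\ \|\btheta\|_0\le s,\ \theta_j\ge a\text{ whenever }\theta_j\ne0\}.
$$
Variable selection in this model is well understood. Among others, \citet{BNST} computed the minimax Hamming risk of separable selectors, whose $j$th decision uses only $X_j$, and \citet{BMNT} treated arbitrary selectors. For multiple testing, the sharp boundary was found by \citet{ACR}.

\citet{NC} developed a parallel theory for confidence statements. Their \emph{sparse confidence set} is a product $M=I_1\times\dots\times I_d$ of intervals $I_j=[L_j,U_j]$, with $L_j=U_j=0$ for all $j$ outside a data-dependent set $S$. Given $0<\alpha,\delta<1$, they impose two conditions uniformly over $\Theta^+$.
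\begin{itemize}
\item The non-coverage probability $\PP_{\btheta}(\btheta\notin M)$ is at most $\alpha$.
\item Each $j$ with $\theta_j=0$ enters $S$ with probability at most $1-\delta$.
\end{itemize}
One-sided sets, which have $U_j=+\infty$ on $S$, are then compared through the risk
$$
R(M)=\max_{1\le j\le d}\ \sup_{\btheta\in\Theta^+}\EE_{\btheta}(\theta_j-L_j).
$$

The main theorem of \citet{NC}, stated in their Section 3, bounds from below the non-coverage probability of every separable set with $R(M)\le m$. The bound is the maximum of three terms. The third is the lower bound of their Section 2.1, which gives the phase transition in the SNR $a/\sigma$. The first two give their lower bounds on the risk.

Our main purpose is to prove this theorem more simply; see Theorem \ref{thm:main} and Section \ref{sec:pfmain}. The only earlier proof we know is the original one. It expands the non-coverage event according to which coordinates are missed, counts the supports that contribute to each term, and optimizes over an auxiliary coverage level. This is carried out separately for the three terms. We work with the coverage event instead, whose probability is a product, as in the correction of \citet{Sidak}. The third term then comes from a single parameter vector, and the first two are one computation on a single coordinate.

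Some ingredients are inherited. The two families of parameter vectors, the level at which $L_j$ is truncated, and the reduction to a two-point test come from \citet{NC}. The testing risk that appears is the function $\Psi_+$ of \citet{BNST}, who also gave bounds of the form $H/(1+H)$ for wrong recovery. Bounding the size of a confidence set through tests goes back to \citet{Pratt}. The one Gaussian estimate in the main proof is the inequality of \citet{Birnbaum}, and we include its classical derivation.

We also shorten the proofs that the procedures of \citet{NC} attain the bounds. Here the identity $\EE_{\btheta}(\theta_j-L_j)=\EE_{\btheta}(X_j-L_j)$ removes a long case analysis, since $X_j-L_j$ has an obvious pointwise bound. Section \ref{sec:one} treats the set $S$ and thresholding procedures. Section \ref{sec:opt} contains the main theorem and the asymptotic minimax risk, and Section \ref{sec:adapt} treats adaptation. All proofs are in Section \ref{sec:proof}, and none uses a result of \citet{NC}. We do not revisit their two-sided extension.

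We use the following notation. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bPhi=1-\Phi$. We write $[n]=\{1,\dots,n\}$, $x\vee y$ and $x\wedge y$ for the maximum and minimum, and $x_+=x\vee0$. The symbols $\PP_t$ and $\EE_t$ refer to one coordinate $X_j\sim N(t,\sigma^2)$. We fix $0<\alpha'<\alpha$ and put $\beta=\alpha-\alpha'$. Limits are taken as $d\ge s\to\infty$, with $\alpha,\alpha',\delta$ fixed.

\section{Sparse Confidence Sets for the One-sided Space}\label{sec:one}

\subsection{Covering the support}

Since $\btheta\in M$ forces $\supp(\btheta)\subseteq S$, we begin with $S$ alone. Let $\cF(\delta)$ be the class of random sets such that, for every $j$, the event $\{j\in S\}$ is determined by $X_j$ and $\PP_0(j\in S)\le1-\delta$. Put $\Delta=\Phi(\Phi^{-1}(\delta)-a/\sigma)$.

\begin{theorem}[Minimax non-coverage of the support]\label{thm:support}
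We have
$$
\inf_{S\in\cF(\delta)}\ \sup_{\btheta\in\Theta^+}\PP_{\btheta}(\supp(\btheta)\not\subseteq S)=1-(1-\Delta)^s .
$$
\end{theorem}

Because $1-\Delta\le1/(1+\Delta)$, this implies the lower bound $1-(1+\Delta)^{-s}$ of \citet{NC}. Both sides of their phase transition can be read off as well. If $a/\sigma\le\Phi^{-1}(\delta)-\Phi^{-1}(c_s/s)$ with $c_s\to\infty$, the value is at least $1-e^{-c_s}\to1$. If $a/\sigma\ge\Phi^{-1}(\delta)-\Phi^{-1}(\alpha'/s)$, it is at most $s\Delta\le\alpha'$.

\subsection{Thresholding procedures}

Let $M(w,u)$ be the set with $S=\{j:X_j/\sigma\ge w\}$ and $I_j=[(X_j-\sigma u)_+,\infty)$ for $j\in S$. Its index set belongs to $\cF(\delta)$ when $w\ge\Phi^{-1}(\delta)$.

\begin{proposition}[Upper bound]\label{prop:upper}
For all real $w$ and $u$,
\begin{equation}\label{eq:cov}
\sup_{\btheta\in\Theta^+}\PP_{\btheta}(\btheta\notin M(w,u))\le s\Phi(w-a/\sigma)+s\bPhi(u)+(d-s)\bPhi(u\vee w).
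\end{equation}
If $u\ge0$, then also
\begin{equation}\label{eq:risk}
R(M(w,u))/\sigma\le u+(w-u)_+\Phi(w-a/\sigma).
\end{equation}
\end{proposition}

Above the phase transition, the two-stage procedure of \citet{NC} takes $w=a/\sigma+\Phi^{-1}(\alpha'/s)$. It chooses $u$ to solve either $d\bPhi(u)=\beta$ or $s\bPhi(u)+(d-s)\bPhi(w)=\beta$. In both cases \eqref{eq:cov} is at most $\alpha$.

To describe their asymptotic version $\bar M$, define for $c\in\{1,2\}$
$$
\tau_c(y)=\sqrt{2\log y-\log(4\pi c^{-2}\log y)},
$$
and set $\kappa^{**}=\Phi^{-1}(\delta)+\tau_1(s/\alpha')$ and $\bar\kappa=\tau_2((d-s)/\beta)+\tau_1(s/\alpha')$. Then
$$
\bar M=\begin{cases}
M\big(\Phi^{-1}(\delta),\ \tau_1(d/\beta)\big)&\text{if }\kappa^{**}\le a/\sigma<\bar\kappa,\\
M\big(\tau_2((d-s)/\beta),\ \tau_2(s/\beta)\big)&\text{if }a/\sigma\ge\bar\kappa.
\end{cases}
$$
As in their proof, the second branch presupposes $d-s\to\infty$. Otherwise its threshold need not exceed $\Phi^{-1}(\delta)$.

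\section{Optimality}\label{sec:opt}

Let $CI_+$ be the class of sparse confidence sets in which each $(L_j,U_j)$ is a function of $X_j$, with $0\le L_j\le(X_j)_+$ and with $U_j=+\infty$ for $j\in S$. For $m>0$, let
$$
\cM_+(m,\delta)=\{M\in CI_+:\ S\in\cF(\delta),\ R(M)\le m\}.
$$
For real $0<A<n$ and $\rho>0$, define
\begin{align*}
g(n,A,\rho)&=\frac{n-A}{A}\Phi\Big(-\frac{\rho}{2\sigma}-\frac\sigma\rho\log\frac{n-A}{A}\Big)+\Phi\Big(-\frac{\rho}{2\sigma}+\frac\sigma\rho\log\frac{n-A}{A}\Big),\\
R_\rho&=\sigma\phi(\rho/\sigma)\,\frac{\sqrt{1+4\sigma^2/\rho^2}-1}{\sqrt{1+4\sigma^2/\rho^2}+1},\qquad
H(n,A,\rho)=A\Big[g(n,A,\rho)-\frac{m+R_\rho}{\rho}\Big]_+ .
\end{align*}
At $A=n$ or $\rho=0$, we give $H$ its limiting value $0$.

\begin{theorem}[Minimax lower bound]\label{thm:main}
Every $M\in\cM_+(m,\delta)$ satisfies
$$
\sup_{\btheta\in\Theta^+}\PP_{\btheta}(\btheta\notin M)\ge\max\Big\{\sup_{\rho\ge a,\,A\le s}\big(1-e^{-H(d,A,\rho)}\big),\ \sup_{\rho\ge0,\,A\le s}\big(1-e^{-H(s,A,\rho)}\big),\ 1-(1-\Delta)^s\Big\}.
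$$
\end{theorem}

The main theorem of \citet{NC} is this statement with $G=H/(1+H)$ in place of $1-e^{-H}$, and with $1-(1+\Delta)^{-s}$ as the last term. Since $e^H\ge1+H$, Theorem \ref{thm:main} implies it term by term.

We next turn to the risk. Let $\cM_+$ consist of the sequences $M\in CI_+$ with $S\in\cF(\delta)$ and $\limsup\sup_{\btheta\in\Theta^+}\PP_{\btheta}(\btheta\notin M)\le\alpha$. Write $z_n=\Phi^{-1}(1-1/n)$, so that $z_n=\sqrt{2\log n}+o(1)$, and put
$$
r^*=\sigma\max\{z_s,\ z_d\Phi(z_d-a/\sigma)\}.
$$

\begin{theorem}[Minimax risk]\label{thm:risk}
Every sequence in $\cM_+$ has $R(M)\ge(1-o(1))r^*$. If $a/\sigma\ge\kappa^{**}$, some sequence in $\cM_+$ has $R(M)\le(1+o(1))r^*$.
\end{theorem}

To recover the optimality of $\bar M$, fix a constant $C'\ge2\log\{2/(\alpha'\wedge\beta)\}$ and let
$$
\ell(n)=\sqrt{2\log n-\log\log n+C'},\qquad \xi=\sqrt{(\log\log(d-s)-\log\log s)_+},
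$$
and $\tilde\kappa=\ell(d-s)+(\ell(s)\vee\xi)$.

\begin{corollary}\label{cor:opt}
If $a/\sigma\ge\kappa^{**}$, then $\bar M\in\cM_+$ and $R(\bar M)\le(1+o(1))\sigma\sqrt{2\log d}$. Moreover:
\begin{itemize}
\item[(1)] If $a/\sigma\le\sqrt{2\log d}$, every sequence in $\cM_+$ has $R(M)\ge(\frac12-o(1))\sigma\sqrt{2\log d}$.
\item[(2)] If $a/\sigma\ge\tilde\kappa$, then $R(\bar M)\le(1+o(1))\sigma\sqrt{2\log s}$, and every sequence in $\cM_+$ has $R(M)\ge(1-o(1))\sigma\sqrt{2\log s}$.
\end{itemize}
\end{corollary}

\begin{remark}[On the factor of two]
\citet{NC} proved this with a slightly smaller SNR region in (1), and with the constant $1/2$ in both lower bounds. Thus $\bar M$ is in fact asymptotically minimax in region (2). In (1) the constant $1/2$ cannot be raised, because $r^*\sim\sigma z_d/2$ when $a/\sigma=z_d$ and $s\le d^{1/4}$. Theorem \ref{thm:risk} also covers the SNR values between the two regions. Its transition, governed by $\Phi$, resembles the one found by \citet{ACR} for multiple testing.
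\end{remark}

\section{Adaptation}\label{sec:adapt}

The formula for the first branch of $\bar M$ involves neither $s$ nor $a$. For high SNR, \citet{NC} proposed the set $M^{ad}=M(w,\hat u)$, where
$$
w=\tau_2(d/\beta),\qquad \hat u=\tau_2(2\hat s/\beta),
$$
and $\hat s$ is the smallest power of two that exceeds $|S|$.

\begin{theorem}\label{thm:adapt}
Assume that $2s\le d$ and $a/\sigma\ge\tilde\kappa$. Then $S\in\cF(\delta)$ for large $d$, and
$$
\limsup\sup_{\btheta\in\Theta^+}\PP_{\btheta}(\btheta\notin M^{ad})\le\alpha,\qquad R(M^{ad})\le(1+o(1))\sigma\sqrt{2\log s}.
$$
\end{theorem}

Their version assumes the same SNR condition with $\xi$ replaced by a quantity that is at least as large. Its proof uses two auxiliary lemmas and peeling over the values of $\hat s$, whereas ours uses only the mean of $|S|$. They express the first two conclusions as $M^{ad}\in\cM_+$. We list them separately because $\hat u$ depends on all the coordinates, so that $M^{ad}$ is not literally in $CI_+$.

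\section{Proofs}\label{sec:proof}

By rescaling, we take $\sigma=1$. Let $Z\sim N(0,1)$. We use the Neyman--Pearson lemma \citep[Theorem 3.2.1]{LR} in the following form: for $\rho>0$, $0<p<1$ and any event $F$ determined by $X_j$,
\begin{equation}\label{eq:NP}
\PP_b(F)\le p\quad\Longrightarrow\quad\PP_{b+\rho}(F^c)\ge\Phi(\Phi^{-1}(1-p)-\rho).
\end{equation}

\subsection{Proof of Theorem \ref{thm:support}}

Let $\btheta$ have $s$ entries equal to $a$ and the rest equal to $0$. The events $\{j\in S\}$, $j\in\supp(\btheta)$, are independent, and by \eqref{eq:NP} each has probability at most $1-\Delta$. Hence $\PP_{\btheta}(\supp(\btheta)\subseteq S)\le(1-\Delta)^s$. Conversely, under any $\btheta\in\Theta^+$, the set $\{j:X_j\ge\Phi^{-1}(\delta)\}\in\cF(\delta)$ contains each nonzero coordinate independently with probability at least $1-\Delta$. \qed

\subsection{Proof of Proposition \ref{prop:upper}}

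A nonzero coordinate is missed only if $X_j<w$ or $X_j-\theta_j>u$, which has probability at most $\Phi(w-a)+\bPhi(u)$. A zero coordinate is missed with probability $\bPhi(u\vee w)$, which is smaller. The union bound gives \eqref{eq:cov}.

A zero coordinate contributes at most $0$ to the risk. For $\theta_j\ge a$, use $\EE(\theta_j-L_j)=\EE(X_j-L_j)$. The difference $X_j-L_j$ equals $X_j\wedge u$ if $X_j\ge w$, and equals $X_j$ otherwise. Thus
\begin{equation}\label{eq:gap}
X_j-L_j\le u+(w-u)_+\one\{X_j<w\},
\end{equation}
and taking expectations gives \eqref{eq:risk}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

The third term follows from Theorem \ref{thm:support}. We prove the other two together. Take either $(n,b)=(d,0)$ and $\rho\ge a$, or $(n,b)=(s,a)$ and $\rho>0$. Put $\mu=b+\rho$, and fix $0<A\le s$ with $A<n$. For $T\subseteq[n]$ with $|T|\le s$, let $\btheta^T$ equal $\mu$ on $T$, $b$ on $[n]\setminus T$, and $0$ elsewhere. In both cases $\btheta^T\in\Theta^+$.

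Let $q_j(x)=\PP_x(x\notin I_j)$, and note that $q_j(x)\ge\PP_x(L_j>x)$. By independence,
\begin{equation}\label{eq:prod}
\PP_{\btheta}(\btheta\in M)=\prod_{j=1}^d(1-q_j(\theta_j))\le\exp\Big(-\sum_{j=1}^dq_j(\theta_j)\Big).
\end{equation}
So it is enough to find $T$ with $\sum_{j\le n}q_j(\theta_j^T)\ge H:=H(n,A,\rho)$.

\medskip\noindent\textbf{One coordinate.} Fix $j\le n$. If $L_j>\mu$, then $L_j\le X_j$. Hence, for every $t\ge0$,
$$
\rho\,\one\{L_j\le b\}\le(\mu-L_j)+(L_j-\mu)_+\le(\mu-L_j)+t\,\one\{L_j>\mu\}+(X_j-\mu-t)_+ .
$$
Taking expectations under $\btheta^{\{j\}}$, we get
\begin{equation}\label{eq:key}
\rho\,\PP_\mu(L_j\le b)\le R(M)+t\,q_j(\mu)+\EE(Z-t)_+ .
\end{equation}
On the other hand, the events $\{L_j>b\}$ and $\{L_j\le b\}$ are complementary, so
\begin{equation}\label{eq:test}
(n-A)q_j(b)+A\,\PP_\mu(L_j\le b)\ge\int\min\{(n-A)\phi(y),\,A\phi(y-\rho)\}\,dy=A\,g(n,A,\rho).
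\end{equation}
The integral is evaluated by splitting it at $y=\rho/2+\rho^{-1}\log(n/A-1)$, where the two curves cross. Insert \eqref{eq:key} with $t=\rho$ into \eqref{eq:test}, and use $R(M)\le m$ and $\EE(Z-\rho)_+\le R_\rho$, which is checked below. As $q_j\ge0$, this gives
\begin{equation}\label{eq:one}
(n-A)q_j(b)+A\,q_j(\mu)\ge H.
\end{equation}

\medskip\noindent\textbf{Choice of $T$.} Draw $T$ uniformly among the subsets of $[n]$ of size $A$. If $A$ is not an integer, first draw the size from $\{\lfloor A\rfloor,\lceil A\rceil\}$ with mean $A$. Each $j$ lies in $T$ with probability $A/n$, so by \eqref{eq:one} the mean of $\sum_{j\le n}q_j(\theta^T_j)$ is at least $H$. Some $T$ therefore achieves at least $H$, as required.

\medskip\noindent\textbf{The constant $R_\rho$.} We have $\EE[Z;Z>\rho]=\phi(\rho)$ and $\EE[Z^2;Z>\rho]=\bPhi(\rho)+\rho\phi(\rho)$. The Cauchy--Schwarz inequality gives $\phi(\rho)^2\le\bPhi(\rho)\{\bPhi(\rho)+\rho\phi(\rho)\}$. Hence $\bPhi(\rho)\ge k\phi(\rho)$, where $k=(\sqrt{\rho^2+4}-\rho)/2$ is the positive root of $k^2+\rho k=1$. Therefore
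\begin{equation}\label{eq:mills}
0\le\EE(Z-\rho)_+=\phi(\rho)-\rho\bPhi(\rho)\le k^2\phi(\rho)=R_\rho .
\end{equation}
This completes the proof of the main theorem. \qed

\subsection{Proof of Theorem \ref{thm:risk}}

The remaining proofs use the routine Gaussian asymptotics in Lemma \ref{lem:tail}, at the end of the paper.

\medskip\noindent\textbf{Lower bound.} Fix $\lambda>-\log(1-\alpha)$, so that the coverage probability eventually exceeds $e^{-\lambda}$ on $\Theta^+$. Let $(n,b,\rho)$ be as in Section \ref{sec:pfmain}. By \eqref{eq:prod} at the single vector $\btheta^\emptyset$, some $j\le n$ has $\PP_b(L_j>b)\le\lambda/n$. Put $z=\Phi^{-1}(1-\lambda/n)=z_n+O(1/z_n)$. Then \eqref{eq:NP} and \eqref{eq:key} with $t=0$ give
$$
R(M)+1\ge\rho\,\Phi(z-\rho).
$$
For $n=s$, choose $\rho=z-\sqrt z$. The right side is then $(1-o(1))z_s$. For $n=d$, choose $\rho=a\vee(z-\sqrt z)$. The right side is then at least
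$$
(z-\sqrt z)\,\Phi(\sqrt z)\,\Phi(z-a)=(1-o(1))\{z_d\Phi(z_d-a)+O(1)\},
$$
because $\Phi$ is Lipschitz. Since $r^*\ge z_s\to\infty$, the lower bound follows.

\medskip\noindent\textbf{Upper bound.} Let $\bPhi(w)=\beta/(2d)$ and $\bPhi(u)=\beta/(2s)$. Take
$$
S=\{j:X_j\ge\Phi^{-1}(\delta)\},\qquad L_j=\{X_j\wedge(a\vee(X_j-u))\}\,\one\{X_j\ge w\}.
$$
For large $s$ we have $w\ge u>0\vee\Phi^{-1}(\delta)$, so this defines a set in $CI_+$. Coverage fails only if $\supp(\btheta)\not\subseteq S$, or $X_j-\theta_j>u$ at a nonzero coordinate, or $X_j\ge w$ at a zero coordinate. These events have probabilities at most $s\Delta\le s\bPhi(\tau_1(s/\alpha'))\le\alpha'+o(1)$, $\beta/2$ and $\beta/2$. Thus the sequence is in $\cM_+$.

For $\theta_j\ge a$, the difference $X_j-L_j$ is less than $w$ if $X_j<w$, and equals $u\wedge(X_j-a)_+$ otherwise. Hence
$$
\EE(\theta_j-L_j)\le\min\big\{w,\ w\Phi(w-\theta_j)+(u\wedge(\theta_j-a+1))\big\}.
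$$
Put $K=\sqrt u$ and $v=w\Phi(w-a)$. If $w-a\ge K$, this bound is at most $w\le v/\Phi(K)$. If $\theta_j\le a+2K$, it is at most $v+2K+1$. In the remaining case it is at most $u+v\Phi(-K)/\Phi(K)$, since $\Phi(y-2K)/\Phi(y)$ increases with $y$ by the log-concavity of $\Phi$. In every case it is at most $(1+o(1))(u\vee v)=(1+o(1))r^*$. \qed

\subsection{Proof of Corollary \ref{cor:opt}}

Both lower bounds follow from Theorem \ref{thm:risk}. For (1), note that $\Phi(z_d-a)\ge\frac12-o(1)$.

In both branches of $\bar M$ we have $a-w\ge\tau_1(s/\alpha')$, so the first term of \eqref{eq:cov} is at most $\alpha'+o(1)$. The other two terms sum to at most $d\bPhi(u)\le\beta+o(1)$ in the first branch. In the second branch each is at most $\beta/2+o(1)$. Hence $\bar M\in\cM_+$. By \eqref{eq:risk}, $R(\bar M)\le u\vee w\le(1+o(1))\sqrt{2\log d}$.

Now let $a\ge\tilde\kappa$ and $0\le w\le\ell(d-s)$. Then $a-w\ge\ell(s)\vee\xi$ and $\ell(s)\ge\tau_1(s/\alpha')$. Since $\bPhi(x)\le e^{-x^2/2}/x$ and $e^{-\xi^2/2}\le\sqrt{\log s/\log(d-s)}$, we obtain
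\begin{equation}\label{eq:high}
s\Phi(w-a)\le\alpha'+o(1),\qquad w\Phi(w-a)\le\frac{\ell(d-s)}{\ell(s)}e^{-\xi^2/2}\le1+o(1).
\end{equation}
By Lemma \ref{lem:tail}(iii), $\tilde\kappa\ge\bar\kappa$, and the threshold of the second branch satisfies $w\le\ell(d-s)$. So \eqref{eq:risk} gives $R(\bar M)\le\tau_2(s/\beta)+O(1)$, which proves (2). \qed

\subsection{Proof of Theorem \ref{thm:adapt}}

Since $w\to\infty$, eventually $S\in\cF(\delta)$. Since $d\le2(d-s)$, Lemma \ref{lem:tail}(iii) gives $w\le\ell(d-s)$, so \eqref{eq:high} applies. Therefore
$$
\PP_{\btheta}(S\ne\supp(\btheta))\le s\Phi(w-a)+d\bPhi(w)\le\alpha'+\beta/2+o(1).
$$
On the event $S=\supp(\btheta)$, the value of $\hat s$ is a fixed integer $s'>\|\btheta\|_0$. Coverage then fails only if $X_j-\theta_j>\tau_2(2s'/\beta)$ for some $j\in\supp(\btheta)$. By Lemma \ref{lem:tail}(ii), this has probability at most $\|\btheta\|_0\,\beta/(2s')\le\beta/2$. The total is at most $\alpha+o(1)$.

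For the risk, $\hat s\le2|S|+1$ and $\EE|S|\le s+d\bPhi(w)\le s+1$. Inequality \eqref{eq:gap} is pointwise, so it holds with $u=\hat u$. For $\theta_j\ge a$, Jensen's inequality and \eqref{eq:high} now give
$$
\EE(\theta_j-L_j)\le\EE\sqrt{2\log(2\hat s/\beta)}+w\Phi(w-a)\le\sqrt{2\log((4s+6)/\beta)}+O(1).
$$
The right side is $(1+o(1))\sqrt{2\log s}$, and zero coordinates contribute at most $0$. \qed

\begin{lemma}[Gaussian tails]\label{lem:tail}
\leavevmode
\begin{itemize}
\item[(i)] For fixed $\lambda>0$, $\Phi^{-1}(1-\lambda/n)=z_n+O(1/z_n)$. Also $z_n=\sqrt{2\log n}+o(1)$.
\item[(ii)] As $y\to\infty$, $\bPhi(\tau_c(y))\le(1+o(1))/(cy)$. For every $y\ge2$, $\tau_2(y)\le\sqrt{2\log y}$ and $\bPhi(\tau_2(y))\le1/y$.
\item[(iii)] For large $n$, $\tau_c(y)\le\ell(n)$ whenever $n\le y\le e^{C'/2}n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:mills}, $\bPhi(x)\le\phi(x)/x$ for $x>0$, and the ratio of the two sides tends to $1$ as $x\to\infty$. Taking logarithms in $\bPhi(x)=\lambda/n$ yields $x^2=2\log n-\log\log n+O(1)$, which proves (i).

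Next, $\phi(\tau_c(y))=\sqrt{2\log y}/(cy)$, so $\bPhi(\tau_c(y))\le\sqrt{2\log y}/(cy\,\tau_c(y))$. For $y\ge2$ we have $0\le\log(\pi\log y)\le(\pi/e)\log y\le\frac32\log y$, and hence $\frac12\sqrt{2\log y}\le\tau_2(y)\le\sqrt{2\log y}$. This proves (ii).

Finally, $\tau_c(y)^2\le2\log y-\log\log y\le2\log n-\log\log n+2\log(y/n)$, which proves (iii).
\end{proof}

\end{document}
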